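\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\def\RR{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\cB{{\mathcal B}}
\def\cU{{\mathcal U}}
\def\cF{{\mathcal F}}
\def\one{{\mathbf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\def\bproof{\noindent{\bf Proof.\;}}
\def\eproof{\hfill$\square$\medskip}

\begin{document}
\title{Sharp $C^0$ estimates and existence for a fully nonlinear Yamabe problem with arbitrary boundary mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

On a compact Riemannian manifold with boundary, the Yamabe problem consists in finding a conformal metric whose scalar curvature and boundary mean curvature are both constant. Escobar \cite{E} solved it in many cases with minimal boundary. For locally conformally flat manifolds of positive type with umbilic boundary, Han and Li \cite{HL} obtained scalar curvature $1$ together with any prescribed real value of the mean curvature. For recent work on compactness, see \cite{GKMW}. Fully nonlinear versions on closed manifolds go back to Viaclovsky \cite{V} and to Chang, Gursky and Yang \cite{CGY}; the general locally conformally flat case is due to Li and Li \cite{LL03,LL05}. In this paper we study the version with boundary, which was proposed in \cite{LL06}.

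Let $n\ge3$, $\one=(1,\ldots,1)$, and let $\Gamma_k=\{\lambda\in\RR^n:\sigma_1(\lambda),\ldots,\sigma_k(\lambda)>0\}$, where $\sigma_k$ is the $k$-th elementary symmetric function. We consider pairs $(f,\Gamma)$ such that
\begin{align}
&\Gamma \text{ is an open convex symmetric cone and } \Gamma_n\subset\Gamma\subset\Gamma_1,\label{cone}\\
&f\in C^\infty(\Gamma)\cap C^0(\bar\Gamma)\text{ is symmetric},\quad f>0,\ \partial_if>0\text{ in }\Gamma,\quad f|_{\partial\Gamma}=0,\label{ell}\\
&f\text{ is homogeneous of degree one and } f(\one)=1.\label{hom}
\end{align}
For existence we also require that
\begin{equation}
f\text{ is concave}.\label{conc}
\end{equation}
The normalization of $f(\one)$ amounts to a scaling of the unknown metric. The model is a multiple of $\sigma_k^{1/k}$ on $\Gamma_k$.

Throughout, $(M^n,g)$ is smooth, compact and connected, and its boundary is non-empty, with components $N_1,\ldots,N_m$. We write $A_g$ for the Schouten tensor, $\lambda(A_g)$ for its eigenvalues, $\nu$ for the outer unit normal, and $h_g$ for the mean curvature, normalized to be $1$ for the unit ball. Given $c=(c_1,\ldots,c_m)\in\RR^m$, we look for $u>0$ such that $\tilde g=u^{\frac4{n-2}}g$ satisfies
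\begin{equation}
\left\{\begin{array}{ll}
f(\lambda(A_{\tilde g}))=1,\quad\lambda(A_{\tilde g})\in\Gamma&\text{in }M,\\
h_{\tilde g}=c_k&\text{on }N_k,\ k=1,\ldots,m.
\end{array}\right.\label{P}
\end{equation}
Put $|c|=\max_k|c_k|$ and $c^+=\max\{0,c_1,\ldots,c_m\}$. Let $\lambda_1(M,g)$ be the first eigenvalue of the conformal Laplacian with the conformal Robin boundary condition.

\begin{definition}
\begin{enumerate}[(i)]
\item (\cite{LN14}) $(M,g)$ is of $\Gamma$-positive type if some conformal metric $g_0$ has $\lambda(A_{g_0})\in\Gamma$ and $h_{g_0}\ge0$. This implies $\lambda_1(M,g)>0$.
\item (\cite{CNS}) $\Gamma$ is of type 1 if $(1,0,\ldots,0)\notin\Gamma$, and of type 2 otherwise.
\end{enumerate}
\end{definition}
The cone $\Gamma_k$ is of type 1 for every $k\ge2$.

Existence results and boundary estimates for \eqref{P} with $c_k\ge0$ were obtained by Jin, Li and Li \cite{JLL} and by Chen \cite{Chen07}. The work closest to ours is that of Li and Nguyen \cite{LN14}, on locally conformally flat manifolds of $\Gamma$-positive type with umbilic boundary. They proved that $u+u^{-1}\le C(M,g,f,\Gamma,\beta)$ whenever $|c|\le\beta$ and $M$ is not conformally the half-sphere. For concave $f$ they deduced that \eqref{P} has a smooth solution if all $c_k\ge0$. They asked whether the sign condition can be removed, and whether umbilicity can be removed \cite[Questions 1 and 2]{LN14}.

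In \cite{LN12} the same authors showed that boundary $C^2$ estimates fail for negative $c_k$, and that for $\sigma_k$, $k\ge 2$, thin annuli have no radial solution if $c_1+c_2<0$. This does not decide the first question, because thin annuli do carry non-radial solutions: remove from the round sphere two nearly touching balls with the required mean curvatures. More recently, Chu, Li and Li \cite{CLL} proved an optimal Liouville theorem for the half-space problem, and Dong, Li and Nguyen \cite{DLN} established boundary estimates for the Dirichlet problem. As far as we know, both questions have remained open.

Our main result removes the restriction $|c|\le\beta$ and determines the size of the solutions.

\begin{theorem}\label{Main}
Let $(M,g)$ be locally conformally flat with umbilic boundary and $\lambda_1(M,g)>0$. Let $(f,\Gamma)$ satisfy \eqref{cone}--\eqref{hom}, and let $u\in C^2(M)$ solve \eqref{P}. Assume that either
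\begin{enumerate}[(a)]
\item $c_k\ge-\beta$ for all $k$, and $M$ is not conformally equivalent to the half-sphere; or
\item $\Gamma$ is of type 1, and $M$ is not simply connected (the $c_k$ are arbitrary).
\end{enumerate}
Then
\begin{equation}
\max_Mu\le C\min_Mu\qquad\text{and}\qquad u\le C\,(1+|c|)^{-\frac{n-2}2}.\label{upper}
\end{equation}
The constant $C$, as well as a modulus of continuity for $\ln u$, depends only on $(M,g)$ and, in case (a), on $\beta$. If $(M,g)$ is of $\Gamma$-positive type, then also
\begin{equation}
u\ge \frac1{C'}\,(1+c^+)^{-\frac{n-2}2},\label{lower}
\end{equation}
where $C'$ depends in addition on $(f,\Gamma)$.
\end{theorem}

Case (a) contains the estimate of \cite{LN14}. The constant in \eqref{upper} does not depend on $(f,\Gamma)$, and in case (b) it does not depend on $c$ at all.

\begin{remark}
Neither hypothesis in (b) can be dropped. If $M$ is simply connected, then by Theorem \ref{Cover} below it is conformally a sphere with finitely many balls removed. The M\"obius images of a round metric then solve \eqref{P}, for suitable $c$, and violate \eqref{upper}. If $\Gamma$ is of type 2, the solutions given by Theorem \ref{Exist} with $c_1=\cdots=c_m\to-\infty$ have $\max u\ge1/C$, by \eqref{minw} below, so they too violate \eqref{upper}.
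\end{remark}

Theorem \ref{Main} leads to existence without any sign condition. Extend $f$ by zero outside $\Gamma$. As in \cite{CIL}, a positive $u\in C^0(M)$ satisfies the boundary condition in \eqref{P} \emph{in the viscosity sense} if the following holds. Let $x\in N_k$, let $\varphi\in C^2(M)$ be positive with $\varphi(x)=u(x)$, and put $\hat g=\varphi^{\frac4{n-2}}g$. If $\varphi\le u$ near $x$, then $h_{\hat g}(x)\ge c_k$ or $f(\lambda(A_{\hat g}(x)))\ge1$. If $\varphi\ge u$ near $x$, then $h_{\hat g}(x)\le c_k$ or $f(\lambda(A_{\hat g}(x)))\le1$.

\begin{theorem}\label{Exist}
Let $(f,\Gamma)$ satisfy \eqref{cone}--\eqref{conc}, and let $(M,g)$ be locally conformally flat, with umbilic boundary, and of $\Gamma$-positive type. Let $c\in\RR^m$ be arbitrary.
\begin{enumerate}[(i)]
\item If $\Gamma$ is of type 2, then \eqref{P} has a solution $u\in C^\infty(M)$. Unless $M$ is conformally the half-sphere, the solutions with $|c|\le\beta$ form a compact set in $C^\infty(M)$.
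\item If $\Gamma$ is of type 1, there is a positive $u\in C^0(M)\cap C^\infty(M^\circ)$ which satisfies the first line of \eqref{P} in the interior $M^\circ$, and the boundary condition in the viscosity sense.
\end{enumerate}
\end{theorem}

In (ii), one cannot ask for a classical solution. The next result answers the first question of Li and Nguyen for every $(f,\Gamma)$ satisfying \eqref{cone}--\eqref{conc}.

\begin{theorem}\label{NonExist}
Let $(f,\Gamma)$ satisfy \eqref{cone}--\eqref{hom}.
\begin{enumerate}[(i)]
\item Let $\Gamma$ be of type 1. Let $(M,g)$ be locally conformally flat, with umbilic boundary, of $\Gamma$-positive type and not simply connected. Then there is a constant $C$ such that \eqref{P} has no $C^2$ solution if $\min_kc_k<-C(1+c^+)$.
\item Let $f$ be concave. Then \eqref{P} has a $C^2$ solution for every $(M,g)$ as in Theorem \ref{Exist} and every $c$ if and only if $\Gamma$ is of type 2 or $(-1,1,\ldots,1)\notin\Gamma$. For $\Gamma=\Gamma_k$, this means $k=1$ or $k\ge\frac n2$.
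\end{enumerate}
\end{theorem}

The second question has a negative answer when $\Gamma=\Gamma_k$ with $k\ge3$.

\begin{theorem}\label{NonUmb}
Let $(f,\Gamma)$ satisfy \eqref{cone}--\eqref{hom} and $(1,1,0,\ldots,0)\notin\Gamma$. Let $M$ be a sufficiently thin closed tubular neighborhood of a great $(n-2)$-sphere in the round $\SS^n$. Then $M$ is of $\Gamma$-positive type, but there is $c_*>0$ such that \eqref{P} has no $C^2$ solution for $c_1<c_*$.
\end{theorem}

We leave the following open.

\begin{question}
Is umbilicity needed for existence when $\Gamma=\Gamma_2$ and $c_k\ge0$?
\end{question}

\begin{question}
Can the solution in Theorem \ref{Exist}(ii) be taken in $C^1(M)$?
\end{question}

As in \cite{LL05,LN14}, we lift the problem to a domain of $\SS^n$ and use the method of moving spheres. In those papers and in \cite{LL06}, see also \cite{Li09}, the constants depend on a lower bound for the $c_k$ whenever a boundary is present. The new point is a rigidity property of cones of type 1. For such cones the Einstein tensor of $\tilde g$ is positive, so that a maximum principle holds on every hyperplane. We use it to show that a blow-up limit is flat near its pole, and then to propagate flatness through the whole domain. To pass a boundary sphere we use a weak form of the conformal rigidity of the hemisphere, which is due to Hang and Wang \cite{HW}. Apart from standard elliptic theory and comparison geometry, we take two results from \cite{LN14} without proof. They are stated as Theorems \ref{Cover} and \ref{Degree}.

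The paper is organized as follows. Section \ref{Prelim} recalls the holonomy covering and collects some elementary estimates. Theorem \ref{Main} is proved in Section \ref{C0} and Theorem \ref{Exist} in Section \ref{Ex}. Section \ref{Counter} contains the proofs of Theorems \ref{NonExist} and \ref{NonUmb}.

\section{The holonomy covering and preliminary estimates}\label{Prelim}

It is convenient to write $\tilde g=w^{-2}g$, so that $w=u^{-\frac2{n-2}}$; we call $w$ a solution as well. Then $\lambda(A_{\tilde g})$ consists of the eigenvalues, with respect to $g$, of
\[
A_g[w]=w\nabla^2w-\tfrac12|\nabla w|^2g+w^2A_g,\qquad\text{and}\qquad h_{\tilde g}=h_gw-\partial_\nu w .
\]
Let $\cU$ be the convex cone of symmetric matrices with eigenvalues in $\Gamma$, and put $F(X)=f(\lambda(X))$. If $X\in\cU$ and $Y\ge X$, then $Y\in\cU$ and $F(Y)\ge F(X)$.

The following result rests on the work of Schoen and Yau \cite{SY}.

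\begin{thm}[{\cite[Theorem 3]{LN14}}]\label{Cover}
Let $(M,g)$ be locally conformally flat with umbilic boundary and $\lambda_1(M,g)>0$. There exist disjoint open round balls $\cB_\alpha\subset\SS^n$ and a closed set $\Lambda$ of Hausdorff dimension at most $\frac{n-2}2$ with the following properties.
\begin{enumerate}[(i)]
\item $G=\SS^n\setminus(\bigcup\cB_\alpha\cup\Lambda)$ is connected, and there is a conformal covering map $\Psi:G\to M$.
\item $\Lambda$ contains every point where two of the balls touch or where infinitely many of them accumulate.
\item The ratio $\Psi^*g/g_{\SS^n}$ tends to infinity at $\Lambda$.
\end{enumerate}
\end{thm}

We call the $\cB_\alpha$ \emph{holes}, and discard any points of $\Lambda$ inside them. Because of its dimension, $\Lambda$ disconnects neither a ball nor a sphere $\partial\cB_\alpha$. Hence $\Lambda\subset\bar G$, and each $\partial\cB_\alpha\setminus\Lambda$ is mapped into a single $N_k$.

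Identify $\SS^n$ with $\RR^n\cup\{\infty\}$ by a M\"obius map, and write $\Psi^*g=\omega^{-2}|dx|^2$. Then $\omega\to0$ at the finite points of $\Lambda$. The lift $v=\omega\cdot(w\circ\Psi)$ of a solution satisfies
\begin{equation}
F(A[v])=1,\qquad A[v]:=v\nabla^2v-\tfrac12|\nabla v|^2I\in\cU.\label{eqv}
\end{equation}
If $\cB_\alpha$ is a Euclidean ball of radius $r_\alpha$, or a half-space ($r_\alpha=\infty$), then
\begin{equation}
-\frac v{r_\alpha}-\partial_\nu v=c_k\quad\text{on }\partial\cB_\alpha\setminus\Lambda,\label{bcv}
\end{equation}
where $\nu$ points into the hole. Since $\Gamma\subset\Gamma_1$, the functions $v$ and $\ln v$ are subharmonic, and $v^{-\frac{n-2}2}$ is superharmonic.

A \emph{chart} at $p\in M$ is such an identification in which a lift of $p$ is the origin, and $\bar B_4(0)$ meets neither $\Lambda$ nor any closed hole, with one exception: if $p\in\partial M$, the hole containing the origin on its boundary is $\{x_n<0\}$. We speak of \emph{interior} and \emph{boundary} charts, and write $D_r(z)=\bar B_r(z)\cap G$ and $D_r=D_r(0)$. In a boundary chart \eqref{bcv} reads $\partial_nv=c_k$. The even extension of $v-c_kx_n$ is therefore of class $C^2$ and subharmonic.

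\begin{lemma}\label{Type1}
Let $\Gamma$ be of type 1. Then every $X\in\cU$ has positive trace on every hyperplane. Consequently, on $\Sigma=N_k$ a solution satisfies
\begin{equation}
w\Delta_\Sigma w+\kappa w^2\ge\frac{n-1}2\big(|\nabla_\Sigma w|^2+c_k^2\big),\qquad \kappa={\rm tr}_\Sigma A_g+\frac{n-1}2h_g^2.\label{gauss}
\end{equation}
The same holds for $v$ on $\Sigma=\partial\cB_\alpha\setminus\Lambda$, with $\kappa=\frac{n-1}{2r_\alpha^2}$.
\end{lemma}

\bproof Suppose that $\lambda\in\Gamma$ and that the mean $a$ of $\lambda_2,\ldots,\lambda_n$ is non-positive. By symmetry and convexity, $(\lambda_1,a,\ldots,a)\in\Gamma$. Hence $(\lambda_1,0,\ldots,0)\in\Gamma$ with $\lambda_1>0$, a contradiction. So any $n-1$ eigenvalues of $X$ have positive sum, which is the first claim. On $T\Sigma$ we have $\nabla^2w=\nabla_\Sigma^2w+h_g\,\partial_\nu w\,g$. Taking the trace of $A_g[w]$ on $T\Sigma$ and using $h_gw-\partial_\nu w=c_k$ gives \eqref{gauss}.
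\eproof

\begin{lemma}\label{Size}
If $v$ satisfies \eqref{eqv} in $\bar B_r(0)$, then $\max v\ge r/2$.
\end{lemma}

\bproof Let $L=\max v$. The function $v-L|x|^2/r^2$ has an interior maximum. There $A[v]\le2L^2r^{-2}I$, and so $1\le2L^2r^{-2}$.
\eproof

From here until the end of Section \ref{C0}, $(M,g)$ is as in Theorem \ref{Cover}. ``Case (a)'' means that $c_k\ge-\beta$ for all $k$, and ``case (b)'' means that $\Gamma$ is of type 1. The topological hypotheses of Theorem \ref{Main} will be used only at the end. Unless we say otherwise, constants are independent of $(f,\Gamma)$, $c$ and the solution. They may depend on $\beta$ in case (a).

\begin{lemma}\label{cBound}
In both cases, $1+|c|\le C\max_Mw$.
\end{lemma}

\bproof Lemma \ref{Size} in an interior chart gives $\max w\ge1/C$. In case (b), integrating \eqref{gauss} over $N_k$ gives $|c_k|\le C\max w$. In case (a) it remains to bound $c_k$ from above. We have $\Delta_gw\ge-Cw$. Apply Green's formula with a smooth $\phi\ge0$ which equals $1$ near $N_k$ and $0$ near the other components. This gives $\int_{N_k}\partial_\nu w\ge-C\max w$, and so $c_k\le C\max w$.
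\eproof

\begin{lemma}\label{Compact}
Let $w_j$ be solutions for data $(f_j,\Gamma^{(j)},c^{(j)})$, all in case (a) with the same $\beta$, or all in case (b). Put $\hat w_j=w_j/\max w_j$. Along a subsequence, $c^{(j)}/\max w_j$ converges, and $\hat w_j\to\hat w$ weakly in $H^1(M)$ and strongly in $L^2(M)$ and $L^2(\partial M)$. Moreover:
\begin{enumerate}[(i)]
\item if $\hat w\le\phi$ a.e.\ near a point $x\in M$, where $\phi$ is continuous, and $x_j\to x$, then $\limsup\hat w_j(x_j)\le\phi(x)$;
\item $\hat w>0$ a.e.\ in $M$.
\end{enumerate}
\end{lemma}

\bproof By Lemma \ref{cBound}, $\partial_\nu\hat w_j$ is bounded. Multiplying $\Delta_g\hat w_j\ge-C$ by $\hat w_j$ and integrating gives a bound in $H^1(M)$, and hence the convergence.

For (i), work in a chart at $x$ and apply the sub-mean value inequality on $B_r(x_j)$ to the lift of $\hat w_j$. In a boundary chart, first subtract the appropriate bounded multiple of $x_n$ and extend evenly. Then let $j\to\infty$ and $r\to0$.

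Applying (i) at maximum points shows that $\hat w\not\equiv0$. In an interior chart, the logarithms of the lifts are subharmonic and bounded above. So either they tend to $-\infty$ locally uniformly, or a subsequence converges in $L^1_{loc}$. Thus in each interior chart $\hat w$ is zero a.e.\ or positive a.e. As $M^\circ$ is connected, (ii) follows.
\eproof

\section{$C^0$ estimates}\label{C0}

Fix a chart. A \emph{center} is a point $z\in D_2$, which in a boundary chart is required to satisfy $z_n=0$. For a center $z$ and $s>0$, the Kelvin transform
\[
v_{z,s}(x)=\frac{|x-z|^2}{s^2}\,v\Big(z+\frac{s^2(x-z)}{|x-z|^2}\Big)
\]
again satisfies \eqref{eqv} and, in a boundary chart, $\partial_nv_{z,s}=c_k$ on $\{x_n=0\}$. Define
\[
\bar\mu(z)=\sup\big\{\mu\le\tfrac12:\ v\le v_{z,s}\text{ in }D_1(z)\setminus B_s(z)\text{ for all }0<s\le\mu\big\}.
\]
Theorem \ref{Main} will follow from a lower bound for this radius.

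\begin{proposition}\label{Radius}
Under the hypotheses of Theorem \ref{Main}, there is $\mu_0>0$ such that $\bar\mu(z)\ge\mu_0$ for all centers with $|z|\le1$. It depends only on $(M,g)$, the chart and, in case (a), $\beta$.
\end{proposition}

The proof has three steps.
\begin{enumerate}[\underline{Step \arabic{enumi}:}]
\item $\ln v$ satisfies a H\"older estimate at the scale $\bar\mu$.
\item If $\bar\mu\to0$ along a sequence, then after an inversion and a normalization the solutions converge to a function $V$. This function is at most $1$ outside the unit ball and reaches $1$ on the unit sphere.
\item $V\equiv1$, which determines $M$.
\end{enumerate}

\subsection{Step 1: moving spheres and a H\"older estimate}

The first lemma is the usual moving sphere argument, cf.\ \cite{LL05,LL06}.

\begin{lemma}\label{MS}
\begin{enumerate}[(i)]
\item For a fixed solution, $\bar\mu$ has a positive lower bound on the set of centers.
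\item $(x-z)\cdot\nabla v(x)\le v(x)$ for $x\in D_{\bar\mu(z)}(z)$.
\item If $\bar\mu(z)<\frac12$, then $v(y)=v_{z,\bar\mu(z)}(y)$ for some $y\in D_1(z)$ with $|y-z|=1$.
\end{enumerate}
\end{lemma}

\bproof (i) As $\ln v$ is Lipschitz on $D_3$, there is $r_0>0$ such that $v(x)/|x-z|$ decreases along rays from $z$ while $|x-z|\le r_0$. This gives $v\le v_{z,s}$ for $s\le|x-z|\le r_0$. For $|x-z|\ge r_0$ and small $s$ we have $v_{z,s}\ge r_0^2s^{-2}\min_{D_3}v\ge\max_{D_3}v$.

(ii) The function $v_{z,s}-v$ vanishes on $\{|x-z|=s\}$, so its radial derivative there is non-negative. This is the stated inequality.

(iii) Let $\zeta_s=v_{z,s}-v$. We have
\[
A[v_{z,s}]-A[v]=v_{z,s}\nabla^2\zeta_s+\zeta_s\nabla^2v-\tfrac12\big(\nabla(v_{z,s}+v)\cdot\nabla\zeta_s\big)I .
\]
Since $\cU$ is convex, $\zeta_s$ solves a linear homogeneous uniformly elliptic equation with bounded coefficients. In a boundary chart $\partial_n\zeta_s=0$ on $\{x_n=0\}$, so the even extension of $\zeta_s$ is a $C^2$ solution of such an equation in the full annulus. Suppose that $\zeta_{\bar\mu}>0$ on $\{|x-z|=1\}$. By the strong maximum principle and the Hopf lemma, $\zeta_{\bar\mu}>0$ for $\bar\mu<|x-z|\le1$, and its radial derivative is positive on $\{|x-z|=\bar\mu\}$. Then $\zeta_s\ge0$ for $s$ slightly larger than $\bar\mu$, a contradiction.
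\eproof

Note that $v\mapsto\mu^{-1}v(z+\mu\,\cdot)$ preserves \eqref{eqv} and the condition $\partial_nv=c_k$. In the next lemma $D_r$ is a ball or a half-ball. The idea of combining monotonicity along rays with superharmonicity is taken from \cite[Section 3]{LN14}.

\begin{lemma}\label{Holder}
In case (a) or (b), let $v$ satisfy \eqref{eqv} in $D_2$, with $\partial_nv=c_k$ on the flat boundary if there is one. Assume that $(x-z)\cdot\nabla v(x)\le v(x)$ for all centers $z\in D_1$ and all $x\in D_1(z)$. Then
\[
v(0)\ge\frac1C\qquad\text{and}\qquad|\ln v(x)-\ln v(0)|\le C|x|^{1/4}\quad\text{for }x\in D_{1/C},
\]
where $C$ depends only on $n$ and, in case (a), on $\beta$. If $D_2$ is a ball, then $|\nabla\ln v|\le2$ in $D_{1/2}$.
\end{lemma}

\bproof In a ball, take $z=x-\frac12e$ with $e$ an arbitrary unit vector. This gives the gradient bound, and Lemma \ref{Size} gives the bound for $v(0)$.

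In a half-ball, let $U=v^{-\frac{n-2}2}$. Fix $x=(x',t)$ with $|x'|\le\frac12$ and $0\le t\le\frac14$. For a unit vector $e'\in\RR^{n-1}$, the ray from $z=(x'-\frac14e',0)$ through $x$ contains the points
\[
y=\big(x'+se',\,t(1+4s)\big),\qquad0\le s\le\tfrac14 .
\]
Since $v/|\cdot-z|$ is non-increasing along this ray,
\begin{equation}
v(y)\le(1+4s)\,v(x),\qquad\text{and so}\qquad U(y)\ge(1-2ns)\,U(x).\label{ray}
\end{equation}
With $t=0$, this shows that the tangential gradient of $\ln v$ is at most $4$ on $\{|x'|\le\frac12,\ x_n=0\}$.

The points $y$ form the bottom of the region
\[
E_x=\big\{y:\ |y'-x'|\le\tfrac14,\ \ t(1+4|y'-x'|)\le y_n\le t+\tfrac12\big\}.
\]
Put $\tau=y_n-t$. The function $q=|y'-x'|^2+n\tau-(n-1)\tau^2$ is harmonic, and $q\ge|y'-x'|^2+\tau$ in $E_x$. For $0<\epsilon\le1$, the function $1-n\epsilon-16nq/\epsilon$ is at most $1-2n|y'-x'|$ on the bottom of $E_x$, and is negative on the rest of $\partial E_x$. By \eqref{ray} and the maximum principle, it is a lower bound for $U/U(x)$ in $E_x$. Taking $\epsilon=|y-x|^{1/2}$, we get
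\begin{equation}
U(y)\ge\big(1-C|y-x|^{1/2}\big)\,U(x)\qquad\text{for }y\in E_x.\label{above}
\end{equation}
With $x=0$, this gives $v\le Cv(0)$ on a half-ball of fixed radius. Hence $v(0)\ge1/C$ by Lemma \ref{Size}.

We claim that $c_k\ge-Cv(0)$. In case (a) this is now clear. In case (b), \eqref{gauss} gives $\Delta_\Sigma v\ge c_k^2/v$ on the flat boundary, where $v$ is comparable to $v(0)$ for $|x'|\le\frac12$. Testing against a cut-off function proves the claim.

Thus $\partial_nU\le C_1U(0)$ on $\{|x'|\le\frac12,\ x_n=0\}$, and the even extension of $U-C_1U(0)x_n$ is superharmonic in $B_{1/2}(0)$. Let $x=(x',t)$ be close to $0$, and put $x_0=(x',0)$ and $r=\sqrt t$. The set $D_r(x_0)\cap\{y_n\ge2t\}$ lies in $E_x$, and it occupies a fraction at least $1-Cr$ of $D_r(x_0)$. The mean value inequality and \eqref{above} give
\[
U(x_0)\ge\big(1-Cr^{1/2}\big)U(x)-CrU(0).
\]
On the other hand, \eqref{above} with $x_0$ as base point gives $U(x)\ge(1-Ct^{1/2})U(x_0)$. Since $|\ln U(x_0)-\ln U(0)|\le C|x'|$, the lemma follows.
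\eproof

\subsection{Step 2: the blow-up limit}

Suppose that Proposition \ref{Radius} fails. Then there are solutions $w_j$ as in Lemma \ref{Compact}, with lifts $v_j$, and centers $z_j\in D_1$, such that $\mu_j:=\bar\mu_j(z_j)\to0$. We pass to subsequences without further comment.

If some center $z$ satisfies $|z-z_j|\le\mu_j$ and $\bar\mu_j(z)<\mu_j/2$, we replace $z_j$ by $z$, and repeat. This stops after finitely many steps by Lemma \ref{MS}(i), and it moves $z_j$ by $o(1)$. So we may assume that $\bar\mu_j\ge\mu_j/2$ at all centers in $D_{\mu_j}(z_j)$, and that $z_j\to z_\infty\in D_1$. Lemma \ref{MS}(ii) and Lemma \ref{Holder}, rescaled by $\mu_j/2$, give
\[
b_j:=\frac{v_j(z_j)}{\mu_j^2}\ge\frac1{C\mu_j}\to\infty ,
\]
and $v_j=(1+o(1))\,v_j(z_j)$ at distance $O(\mu_j^2)$ from $z_j$. Hence $(v_j)_{z_j,\mu_j}=(1+o(1))\,b_j|x-z_j|^2$, uniformly away from $z_\infty$. By the definition of $\mu_j$,
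\begin{equation}
v_j(x)\le(1+o(1))\,b_j|x-z_j|^2\quad\text{in }D_1(z_j),\text{ uniformly away from }z_\infty .\label{pole}
\end{equation}
By Lemma \ref{MS}(iii), equality holds, up to a factor $1+o(1)$, at a point with $|x-z_j|=1$. It follows that $b_j\le C\max w_j$. By \eqref{pole} and Lemma \ref{Compact}(ii), also $b_j\ge\max w_j/C$. So we may assume that $b_j/\max w_j$ has a positive finite limit.

We now change coordinates by the inversion $x\mapsto(x-z_\infty)/|x-z_\infty|^2$. We keep the letters $G$, $\Lambda$, $\cB_\alpha$, $\omega$ for the new objects, with the point at infinity removed from $G$. If the chart was a boundary chart, one hole is $\cB_0=\{x_n<0\}$; we call this the \emph{boundary case}. The set $\Lambda$ and all other holes lie in $\bar B_{1/3}(0)$. The latter are Euclidean balls $B_{r_\alpha}(x_\alpha)$, which we call \emph{bounded holes}.

Let $V_j=b_j^{-1}\omega\cdot(w_j\circ\Psi)$. By Lemma \ref{Compact} and \eqref{pole}, the following hold.
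\begin{enumerate}[(V1)]
\item $0<V_j\le C\omega$ and $\lambda(A[V_j])\in\Gamma^{(j)}$ in $G$. On $\partial\cB_\alpha\setminus\Lambda$,
\[
-\frac{V_j}{r_\alpha}-\partial_\nu V_j=\gamma_{\alpha,j},
\]
where $\gamma_{\alpha,j}$ is one of the numbers $c_k^{(j)}/b_j$. These converge to limits $\gamma_\alpha$, uniformly in $\alpha$. In case (a), $\gamma_\alpha\ge0$.
\item $V_j\to V$ weakly in $H^1_{loc}(G)$, and strongly in $L^2_{loc}(G)$ and $L^2_{loc}(\partial G)$. The limit $V$ is subharmonic in $G^\circ$. If $V\le1$ a.e.\ near a compact set $Z\subset G$, then $\limsup\max_ZV_j\le1$.
\item $V\le1$ a.e.\ in $G\cap\{|x|>1\}$. There are points $y_j\to y$, with $|y|=1$, such that $V_j(y_j)\to1$.
\end{enumerate}
We extend $V_j$ continuously by zero to $\Lambda$. In case (b), Lemma \ref{Type1} applies to $V_j$, with $\gamma_{\alpha,j}$ in place of $c_k$.

\subsection{Step 3: flatness of the limit}

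Let $O$ be the set of points of $G$ having a neighborhood in $G$ on which $V=1$ a.e. We use the strong maximum principle in the following form: if $V\le1$ a.e.\ in a connected open subset of $G^\circ$ which meets $O$, then that subset lies in $O$.

\begin{lemma}\label{Touch}
Suppose that $V\le1$ a.e.\ near $y$ and, in the boundary case, that $\gamma_0\ge0$. Then $y\in O$.
\end{lemma}

\bproof If $y\in G^\circ$, the sub-mean value inequality for $V_j$ at $y_j$ shows that the mean of $V$ over a small ball about $y$ is at least $1$. If $y\in\partial\cB_0$, apply the same inequality to the even extension of $V_j-\gamma_{0,j}x_n$. It shows that the mean of $V-\gamma_0x_n$ over a small half-ball about $y$ is at least $1$. In either situation, $V=1$ a.e.\ there.
\eproof

\begin{lemma}\label{Piece}
If the boundary of a bounded hole $\cB_\alpha$ meets $O$, then $\gamma_\alpha\le-1/r_\alpha$. In case (b), equality holds.
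\end{lemma}

\bproof Let $\phi\ge0$ be smooth and supported in a small neighborhood, contained in $O$, of a point of $\partial\cB_\alpha$ at which $\phi>0$. Since $V_j$ is subharmonic,
\[
\int_G\nabla V_j\cdot\nabla\phi\le\int_{\partial\cB_\alpha}\phi\,\partial_\nu V_j=-\int_{\partial\cB_\alpha}\phi\Big(\frac{V_j}{r_\alpha}+\gamma_{\alpha,j}\Big).
\]
The left side tends to $0$, so $\gamma_\alpha\le-1/r_\alpha$. In case (b), \eqref{gauss} gives
\begin{equation}
\Delta_\Sigma V_j\ge\frac{n-1}2\Big(\frac{\gamma_{\alpha,j}^2}{V_j}-\frac{V_j}{r_\alpha^2}\Big)\qquad\text{on }\Sigma=\partial\cB_\alpha\setminus\Lambda.\label{sphere}
\end{equation}
Testing with $\phi$ and using Fatou's lemma, we get $\gamma_\alpha^2\le r_\alpha^{-2}$.
\eproof

Case (a) can now be settled by the maximum principle.

\begin{lemma}\label{FlatA}
In case (a), $V=1$ a.e., $\Lambda=\emptyset$, and there are no bounded holes.
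\end{lemma}

\bproof Fix a small $\epsilon>0$. For large $j$, consider the maximum of the subharmonic function $V_j+\epsilon x_n$ on $(G\cup\Lambda)\cap\bar B_2(0)$. It is attained on $\{|x|=2\}$, on $\Lambda$, or on the boundary of a hole. On the first two sets $V_j\le1+o(1)$. At a maximum point on a bounded hole we have $\partial_\nu V_j\ge-\epsilon$, so $V_j\le r_\alpha(\epsilon-\gamma_{\alpha,j})\le\epsilon+o(1)$. There is no maximum point on $\partial\cB_0\cap B_2(0)\setminus\Lambda$, because $\partial_n(V_j+\epsilon x_n)=\gamma_{0,j}+\epsilon>0$ there.

Letting $j\to\infty$ and $\epsilon\to0$, we get $V\le1$ a.e.\ in $G$. By Lemma \ref{Touch} and the strong maximum principle, $V=1$ a.e. Since $V\le C\omega$, the set $\Lambda$ is empty. Since $\gamma_\alpha\ge0$, Lemma \ref{Piece} excludes bounded holes.
\eproof

We turn to case (b), in which the $\gamma_\alpha$ may be negative. First, in the boundary case,
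\begin{equation}
\gamma_0=0.\label{gamma0}
\end{equation}
Indeed, take a disc of radius $R$ in $\partial\cB_0\cap\{|x|>2\}$. For large $j$ we have $V_j\le2$ on it, and so $\Delta_\Sigma V_j\ge\gamma_{0,j}^2/2$ by \eqref{sphere}. Testing against a cut-off function gives $\gamma_0^2\le CR^{-2}$, and $R$ is arbitrary.

We say that a bounded hole is \emph{matched} if $\gamma_\alpha=-1/r_\alpha$. We say that it is \emph{settled} if $\partial\cB_\alpha\cap\Lambda=\emptyset$ and $\limsup_j\max_{\partial\cB_\alpha}V_j\le1$. The next lemma is the version of the rigidity theorem of Hang and Wang \cite{HW} that we need.

\begin{lemma}\label{Hemi}
In case (b), a matched hole is settled if $O$ contains an open hemisphere of its boundary.
\end{lemma}

\bproof After a translation and a dilation of the variable, $S=\partial\cB_\alpha$ is the unit sphere and $a_j:=|\gamma_{\alpha,j}|\to1$. Let the hemisphere be $S\cap\{x\cdot e>0\}$. Since the $V_j$ are uniformly bounded on $S$, \eqref{sphere} gives, for some $\theta>0$ independent of $j$,
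\begin{equation}
\Delta_SV_j+(n-1)(V_j-a_j)\ge\frac{n-1}2\,\frac{(V_j-a_j)^2}{V_j}\ge\theta\,(V_j-a_j)^2\label{HW}
\end{equation}
on $S\setminus\Lambda$. The inequality between the outer terms holds on all of $S$ in the sense of distributions. To see this, apply Kato's inequality to $\max(V_j,\delta)$, which is constant near $\Lambda$, and let $\delta\to0$; recall that $S\cap\Lambda$ is a null set in $S$. Moreover $V_j\to V$ in $L^2(S)$. Hence
\[
\eta:=\Delta_SV+(n-1)(V-1)\ge\theta\,(V-1)^2 .
\]
Thus $\eta$ is a non-negative measure, and it vanishes on $\{x\cdot e>0\}$. Since $x\cdot e$ is an eigenfunction of $-\Delta_S$ with eigenvalue $n-1$, we have $\int_Sx\cdot e\,d\eta=0$. So $\eta$ also vanishes on $\{x\cdot e<0\}$, and $V=1$ a.e.\ on $S$.

Since $V\le C\omega$, it follows that $S\cap\Lambda=\emptyset$. Finally, $\Delta_SV_j\ge-C$ and $V_j\to1$ in $L^1(S)$, so the mean value inequality gives $\max_SV_j\le1+o(1)$.
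\eproof

The following maximum principle needs no information on the flat side of the half-space $\Pi$.

\begin{lemma}\label{Sweep}
In case (b), let $\Pi=\{x\cdot e>t\}$, where $|e|=1$ and, in the boundary case, $e_n>0$. Let $B$ be an open ball with $\bar B\cap\bar\Pi\cap\Lambda=\emptyset$. Assume that
\begin{enumerate}[(i)]
\item $V\le1$ a.e.\ near $\partial B\cap\bar\Pi\cap G$;
\item every bounded hole whose boundary meets $\bar B\cap\Pi$ is either settled, or matched with $x_\alpha\cdot e<t$.
\end{enumerate}
Then $V\le1$ a.e.\ in $B\cap\Pi\cap G$.
\end{lemma}

\bproof The set $Z=\bar B\cap\bar\Pi\cap G$ is compact and meets the boundaries of only finitely many holes. Choose $L$ with $V_j\le L$ on $Z$ for all $j$. For $\epsilon>0$ let
\[
\phi(x)=1+\epsilon+L\exp\Big(-\frac{x\cdot e-t}\epsilon\Big).
\]
It suffices to show that $V_j\le\phi$ on $Z$ for large $j$, and then to let $\epsilon\to0$.

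Suppose that $V_j-\phi$ has a positive maximum over $Z$ at $x$. Then $x\in\Pi$. For large $j$, the point $x$ lies neither on $\partial B$, by (i) and (V2), nor on a settled hole. If $x\in G^\circ$, then $\nabla^2V_j(x)\le0$ on $e^\perp$. So $A[V_j](x)$ has non-positive trace on $e^\perp$, contrary to Lemma \ref{Type1}.

Hence $x\in\partial\cB_\alpha$, where $\cB_\alpha$ is $\cB_0$ or a matched hole with $x_\alpha\cdot e<t$. In both cases $\gamma_\alpha=-1/r_\alpha$, by \eqref{gamma0} or by definition. Also, $\nu\cdot e$ has a negative upper bound on $\partial\cB_\alpha\cap Z$. Therefore $\partial_\nu V_j(x)\ge\partial_\nu\phi(x)\ge\delta$, with $\delta>0$ independent of $j$. As $V_j(x)>1$, we obtain
\[
\gamma_{\alpha,j}=-\frac{V_j(x)}{r_\alpha}-\partial_\nu V_j(x)\le\gamma_\alpha-\delta,
\]
which is false for large $j$.
\eproof

\begin{lemma}\label{FlatB}
In case (b), $V=1$ a.e.\ and $\Lambda=\emptyset$.
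\end{lemma}

\bproof Apply Lemma \ref{Sweep} with $B=B_2(0)$, $t=\frac12$, and an admissible $e$ such that $e\cdot y>\frac12$. It shows that $V\le1$ a.e.\ near $y$. By Lemma \ref{Touch}, $y\in O$. By (V3) and the strong maximum principle, $G\cap\{|x|>1\}\subset O$.

Let $K$ be the union of the following four sets:
\begin{itemize}
\item $G\setminus O$;
\item $\Lambda$;
\item the closures of the bounded holes that are not matched;
\item the centers $x_\alpha$ of the matched holes that are not settled.
\end{itemize}
Then $K\subset\bar B_1(0)$, and $K$ is closed by Theorem \ref{Cover}(ii). We show that $K$ is empty.

Suppose not. Let $o=(0,\ldots,0,-2)$, and let $x_*$ be a point of $K$ farthest from $o$. Let $Q$ be the closed ball about $o$ with $x_*\in\partial Q$, and put $e=(x_*-o)/|x_*-o|$. Then $K\subset Q$ and $e_n>0$. In particular, $K$ does not meet the half-space $\Pi_*=\{(x-x_*)\cdot e>0\}$.

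We first show that $x_*\in G\cap\bar O$. If $x_*$ lies in an open hole, it must be the center of a matched hole that is not settled. But then the hemisphere $\partial\cB_\alpha\cap\Pi_*$ lies in $O$, contrary to Lemma \ref{Hemi}. So $x_*$ lies in no open hole. It follows that no half-ball $B_\delta(x_*)\cap\Pi_*$ is contained in a single hole. For bounded holes this is due to strict convexity, and for $\cB_0$ to $e_n>0$. Such a half-ball is connected and avoids $K\supset\Lambda$, so it meets $G$, and hence $O$. Thus $x_*\in\bar O$. Since $V\le C\omega$, we conclude that $x_*\notin\Lambda$, and so $x_*\in G$.

Choose $B=B_\rho(x_*)$ so small that $\bar B$ avoids $\Lambda$, and meets no closed hole other than one which may have $x_*$ on its boundary. If $(e',t)$ is close to $(e,x_*\cdot e)$, then $\Pi=\{x\cdot e'>t\}$ satisfies $\bar\Pi\cap Q\subset B_{\rho/2}(x_*)$. Hence $\partial B\cap\bar\Pi\cap G\subset O$, and hypothesis (i) of Lemma \ref{Sweep} holds. There are two cases.

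\medskip
\noindent\underline{Case 1:} $x_*$ is not on the boundary of an unmatched bounded hole.

Then $x_*\in G\setminus O$. Take $e'=e$ and $t$ slightly less than $x_*\cdot e$. If $x_*$ lies on a matched hole which is not settled, then $x_\alpha\in Q\setminus\{x_*\}$, so we can arrange that $x_\alpha\cdot e<t$. Thus hypothesis (ii) holds, and $V\le1$ a.e.\ near $x_*$. Since $x_*\in\bar O$, the strong maximum principle gives $x_*\in O$, a contradiction.

\medskip
\noindent\underline{Case 2:} $x_*\in\partial\cB_\alpha$, where $\cB_\alpha$ is bounded and not matched.

Since $\bar\cB_\alpha\subset Q$, we have $x_*=x_\alpha+r_\alpha e$. For $e'$ near $e$, take $t=x_\alpha\cdot e'+r_\alpha$. Then $\Pi$ does not meet $\bar\cB_\alpha$, so hypothesis (ii) is vacuous. Thus $V\le1$ a.e.\ in the convex set $B\cap\Pi\subset G^\circ$. This set contains the point $x_*+\frac\rho2e\in O$, and therefore lies in $O$. As $e'$ varies, these sets cover all points outside $\bar\cB_\alpha$ which are close to $x_*$. Hence $x_*\in O$. By Lemma \ref{Piece} the hole is matched, a contradiction.

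\medskip
So $K=\emptyset$, which proves the lemma.
\eproof

\noindent{\bf Proof of Proposition \ref{Radius}.} If the proposition fails, Step 2 produces a limit $V$. By Lemmas \ref{FlatA} and \ref{FlatB}, $V=1$ a.e.\ and $\Lambda=\emptyset$. In particular there are finitely many holes, and their closures are disjoint.

Let $p\in M$ be the image under $\Psi$ of the point at infinity. By \eqref{pole}, $\hat w\le C\,{\rm dist}(\cdot,p)^2$ a.e.\ near $p$. So $V$ tends to zero at any other preimage of $p$. Hence there is no other preimage, and $\Psi$ is a conformal diffeomorphism from $G\cup\{\infty\}$ onto $M$. Thus $M$ is simply connected, which is excluded in Theorem \ref{Main}(b). In case (a) there are no bounded holes. Since $\partial M\neq\emptyset$, $M$ is then conformally the half-sphere, which is excluded in Theorem \ref{Main}(a).
\eproof

\subsection{The proof of Theorem \ref{Main}}

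Take a chart at any $p\in M$. By Proposition \ref{Radius} and Lemma \ref{MS}(ii), Lemma \ref{Holder} applies to $\mu_0^{-1}v(\mu_0\,\cdot)$. Hence the functions $\ln w$ are equicontinuous at $p$. Since $M$ is compact and connected, they have a common modulus of continuity and uniformly bounded oscillation. This is the first inequality in \eqref{upper}. The second then follows from Lemma \ref{cBound}.

Suppose now that $(M,g)$ is of $\Gamma$-positive type. We may assume that $\lambda(A_g)\in\Gamma$ and $h_g\ge0$. Multiply $g$ by $(1+\epsilon d)^{-2}$, where $\epsilon>0$ is small and $d$ is a smooth function equal to the distance to $\partial M$ near $\partial M$. We may then assume that $h_g>0$. Let $x$ be a minimum point of $w$. If $x\in M^\circ$, then $A_g[w]\ge w^2A_g$ at $x$, so $w(x)^2f(\lambda(A_g(x)))\le1$. If $x\in N_k$, then $\partial_\nu w(x)\le0$, so $h_g(x)w(x)\le c_k$. Therefore
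\begin{equation}
\min_Mw\le\Big(\min_Mf(\lambda(A_g))\Big)^{-1/2}+\frac{c^+}{\min_{\partial M}h_g}.\label{minw}
\end{equation}
Together with the first inequality in \eqref{upper}, this gives \eqref{lower}.
\eproof

\section{General existence results}\label{Ex}

If $M$ is conformally the half-sphere, geodesic balls in a round sphere solve \eqref{P} for every $c$. We exclude this case from now on.

We use the degree for elliptic equations with oblique boundary conditions from \cite{LN14,LLN}. It is invariant under homotopies with no solution on the boundary of the domain, and if it is non-zero then a solution exists. Let $\mathcal D_R$ be the set of positive $u\in C^{4,\alpha}(M)$ such that $\|u\|_{C^{4,\alpha}}+\|u^{-1}\|_{C^{4,\alpha}}<R$, and such that $\lambda(A_{\tilde g})$ lies in $\Gamma$ at distance more than $1/R$ from $\partial\Gamma$.

\begin{thm}[{\cite[Section 4]{LN14}}]\label{Degree}
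Let $(f,\Gamma)$ and $(M,g)$ be as in Theorem \ref{Exist}, with $M$ not conformally the half-sphere. For $c=0$ and all large $R$, the degree of problem \eqref{P} in $\mathcal D_R$ is $-1$.
\end{thm}

\noindent{\bf Proof of Theorem \ref{Exist}(i).} It suffices to bound the solutions with $|c|\le\beta$ in $C^l(M)$ for every $l$. Indeed, existence then follows from Theorem \ref{Degree} and the homotopy $sc$, $0\le s\le1$. In this proof constants may depend on $(f,\Gamma)$ and $\beta$. By Theorem \ref{Main}(a), the solutions $w$ are bounded above and away from zero, and are equicontinuous.

For a symmetric matrix $X$ and $\psi>0$, let $\cF(X,\psi)$ be the unique $s\in\RR$ such that $X-sI\in\cU$ and $F(X-sI)=\psi$. The function $\cF$ is concave in $X$ and invariant under orthogonal conjugation. By \eqref{hom} and \eqref{conc}, $F$ is superadditive on $\bar\cU$. Hence
\[
|\cF(X,\psi)-\cF(X,\psi')|\le|\psi-\psi'| .
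\]
As $\Gamma$ is of type 2, $(1,0,\ldots,0)-\theta\one\in\Gamma$ for some $\theta>0$. For $Y\ge0$ we then have $Y-\theta\|Y\|I\in\bar\cU$, and so
\[
\theta\|Y\|\le\cF(X+Y,\psi)-\cF(X,\psi)\le\|Y\| .
\]
Thus $\cF$ is uniformly elliptic.

Fix finitely many charts whose sets $D_1$ cover $M$. Let $\tilde v=v$ in an interior chart, and let $\tilde v$ be the even extension of $v-c_kx_n$ in a boundary chart. Then \eqref{eqv} becomes an equation in a full ball,
\begin{equation}
\cF(\nabla^2\tilde v,\psi)=q,\qquad\psi=\frac1v,\quad q=\frac{|\nabla v|^2}{2v},\label{unif}
\end{equation}
where $\psi$ and $q$ are extended evenly.

Let $L=\max_M|\nabla w|_g$, and suppose that $L$ is large. Then $|\cF(\nabla^2\tilde v,1)|\le CL^2$. Apply the interior $C^{1,\alpha}$ estimate \cite[Chapter 8]{CC} on the ball $B$ of radius $\epsilon/L$ about a point where $L$ is attained. It gives
\[
\epsilon\le C\big(\mathop{\rm osc}\nolimits_B\tilde v+\epsilon^2\big).
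\]
Fix $\epsilon$ with $C\epsilon\le\frac12$. Equicontinuity then bounds $L$.

The same estimate now bounds $\tilde v$ in $C^{1,\alpha}$, so $\psi$ and $q$ are bounded in $C^\alpha$. The interior $C^{2,\alpha}$ estimate for concave equations \cite[Chapter 8]{CC}, applied to \eqref{unif}, bounds $w$ in $C^{2,\alpha}(M)$ for some $\alpha>0$. Consequently $\lambda(A_{\tilde g})$ stays in a compact subset of $\Gamma$. Schauder theory gives smoothness and all higher estimates.
\eproof

\noindent{\bf Proof of Theorem \ref{Exist}(ii).} We use the deformation of \cite{LL03}; it is used for the Dirichlet problem in \cite{DLN}. For $\frac12\le t<1$, let
\[
\Gamma^t=\{\lambda:\ t\lambda+(1-t)\sigma_1(\lambda)\one\in\Gamma\},\qquad
f_t(\lambda)=\frac{f\big(t\lambda+(1-t)\sigma_1(\lambda)\one\big)}{t+n(1-t)} .
\]
The pair $(f_t,\Gamma^t)$ satisfies \eqref{cone}--\eqref{conc}. The cone $\Gamma^t$ is of type 2 and contains $\Gamma$, and $f_t\ge f/(2n)$ on $\Gamma$. By part (i), there is a smooth solution $w_t$ for $(f_t,\Gamma^t,c)$. The constant in \eqref{upper} is independent of $t$, and the right side of \eqref{minw} is bounded uniformly in $t$. So the $w_t$ are equicontinuous, and bounded above and away from zero. Along a sequence $t\to1$, they converge uniformly to a positive $w\in C^0(M)$.

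In an interior chart, Proposition \ref{Radius} and Lemma \ref{Holder} bound the gradient of the lift $v$ of $w_t$ near the origin, uniformly in $t$. The interior second derivative estimate is well known \cite{GW,LL03}. We recall its proof, to check that it is uniform in $t$.

With $q$ as in \eqref{unif}, we have $F_t(\nabla^2v-qI)=1/v$. Let $F^{ij}$ be the derivatives of $F_t$ at this matrix. By concavity and homogeneity, $T:=\sum F^{ii}\ge1$. Let $\chi$ be a cut-off function, and maximize $\chi^2\nabla^2v(\xi,\xi)$ over points and unit vectors $\xi$. We may assume that at the maximum $\nabla^2v$ is diagonal, $\xi$ is the first coordinate vector, and $v_{11}\ge1$. Since $\Delta v\ge0$, we have $|\nabla^2v|\le Cv_{11}$ there. At this point also
\[
|\nabla v_{11}|\le\frac{Cv_{11}}\chi,\qquad F^{ij}v_{11ij}\le\frac{CTv_{11}}{\chi^2}.
\]
Differentiating the equation twice and using concavity,
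\[
F^{ij}v_{11ij}\ge Tq_{11}+(1/v)_{11}\ge T\Big(\frac{v_{11}^2}C-\frac{Cv_{11}}\chi\Big).
\]
Hence $\chi^2v_{11}\le C$. Locally in $M^\circ$, the vectors $t\lambda+(1-t)\sigma_1(\lambda)\one$ therefore stay in a fixed compact subset of $\Gamma$. The Evans--Krylov and Schauder estimates show that $w_t\to w$ in $C^\infty_{loc}(M^\circ)$, and that $w$ solves the equation in $M^\circ$.

It remains to check the boundary condition. Let $u_t$ and $u$ correspond to $w_t$ and $w$, and let $\varphi$ touch $u$ from below at $x\in N_k$. After a fourth order perturbation of $\varphi$, the contact is strict. Then $u_t/\varphi$ has local minima $a_t\to1$ at points $x_t\to x$. Consider the metric with conformal factor $a_t\varphi$. If $x_t\in N_k$, its mean curvature at $x_t$ is at least $c_k$. If $x_t\in M^\circ$, its $f_t$-curvature at $x_t$ is at least $1$. The functions $f_t$, extended by zero, converge to $f$ locally uniformly in $\RR^n$. So we obtain the required alternative in the limit. Contact from above is treated in the same way.
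\eproof

\section{Counterexamples to existence}\label{Counter}

\noindent{\bf Proof of Theorem \ref{NonExist}.} (i) If a solution exists, then \eqref{upper} and \eqref{lower} in case (b) give $1+|c|\le C(1+c^+)$.

(ii) Suppose that $\Gamma$ is of type 1 and $(-1,1,\ldots,1)\in\Gamma$. Let $M$ be the quotient of the round cylinder $[-1,1]\times\SS^{n-1}$ by $(t,\theta)\mapsto(-t,-\theta)$; it is a real projective space with a ball removed. Its boundary is connected and totally geodesic, $\lambda(A_g)=\frac12(-1,1,\ldots,1)$, and $\pi_1(M)=\mathbb Z_2$. By (i), there is no solution when $c_1$ is sufficiently negative.

If $\Gamma$ is of type 2, Theorem \ref{Exist}(i) gives a solution.

Suppose finally that $(-1,1,\ldots,1)\notin\Gamma$. We show that $M$ is conformally the half-sphere; compare \cite[Proposition 1]{LN14}. Let $\lambda\in\Gamma$, and let $a$ be the mean of $\lambda_2,\ldots,\lambda_n$. If $\lambda_1+a\le0$, then $(-a,a,\ldots,a)\in\Gamma$ and $a>0$, which is excluded. Hence
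\[
(n-2)\lambda_1+\sigma_1(\lambda)=(n-1)(\lambda_1+a)>0 .
\]
This says that metrics with $\lambda(A)\in\Gamma$ have positive Ricci curvature. As in the proof of \eqref{minw}, $M$ has such a conformal metric with $h>0$, and its boundary is then strictly convex. Lift this metric to $G$. By Myers' theorem $G$ is compact, so $\Lambda=\emptyset$. The second variation of a shortest geodesic between two boundary components shows that $\partial G$ is connected. Thus $G$ is a closed round ball. The deck transformations of $\Psi$ act freely on it, so they are trivial by Brouwer's theorem. Hence $M$ is conformally the half-sphere, and \eqref{P} is solvable for every $c$.

For the last assertion, note that $(-1,1,\ldots,1)\in\Gamma_k$ exactly when $k<\frac n2$.
\eproof

\noindent{\bf Proof of Theorem \ref{NonUmb}.} Let $\rho$ be the radius of the tube, so that $\partial M=\SS^{n-2}(\cos\rho)\times\SS^1(\sin\rho)$. The principal curvatures are $-\tan\rho$ along the first factor and $\cot\rho$ along the second. We take $\rho$ so small that
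\[
h_g=\frac{\cot\rho-(n-2)\tan\rho}{n-1}\ge2 .
\]
Since $A_g=\frac12g$, the manifold is of $\Gamma$-positive type.

Let $w$ be a solution, and let $x$ be a maximum point of $w|_{\partial M}$. Put $s=\partial_\nu w(x)/w(x)=h_g-c_1/w(x)$. For a unit vector $X$ tangent to the first factor at $x$,
\[
A_g[w](X,X)\le w(x)^2\Big(-s\tan\rho-\frac{s^2}2+\frac12\Big).
\]
If $s\ge1$, then $A_g[w](x)$ has at least $n-2$ negative eigenvalues. As its eigenvalues lie in $\Gamma$, this forces $(1,1,0,\ldots,0)\in\Gamma$, contrary to our assumption. Hence $s<1$, and so
\[
\max_{\partial M}w\le(h_g-1)\,w(x)<c_1 .
\]
Since $\Gamma\subset\Gamma_1$, we have $-\Delta_gu+\frac{n(n-2)}4u>0$. The maximum principle gives $\min_Mu\ge C^{-1}\min_{\partial M}u$, that is, $\max_Mw\le C\max_{\partial M}w<Cc_1$. On the other hand, $\max_Mw\ge1/C$ by Lemma \ref{Size}. Thus $c_1\ge c_*$ for some $c_*>0$ depending only on $n$ and $\rho$.
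\eproof

\end{document}
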